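\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Failure of profinite rigidity among Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct residually finite Artin groups that have the same finite quotients but are not isomorphic. The smallest of our examples have ten standard generators, and the number of Artin groups that share one profinite completion can grow faster than exponentially with the number of generators. Each example is an amalgam of two products of braid groups along a free abelian subgroup, glued according to a connected bipartite graph. The graph is a complete isomorphism invariant of the group, whereas the profinite completion depends only on the valences of its vertices. This contrasts with the profinite rigidity of right-angled Artin groups within their class.
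\end{abstract}

\maketitle

\section{Introduction}

Right-angled Artin groups can be told apart by their finite quotients \cite{KW}. The corresponding question for all Artin groups is of particular interest because a positive answer would solve their isomorphism problem: one could search simultaneously for an isomorphism and for a finite group that is a quotient of just one of the two groups. We shall show that the answer is negative.

\begin{thmA}\label{t:main}
There are two residually finite Artin groups, each with ten standard generators, that have the same finite quotients but are not isomorphic.

Moreover, for every $k\ge 2$ there is a family of at least $k!/(3k\cdot 4^k)$ pairwise non-isomorphic, residually finite Artin groups with $7k$ standard generators, all of which have the same profinite completion.
\end{thmA}

The two groups in the first assertion are easily described. Start with the product of braid groups $B_6\times B_4$, with standard generators $a_1,\dots,a_5$ and $b_1,b_2,b_3$. The five elements of $X=\{a_1,a_3,a_5,b_1,b_3\}$ commute. Adjoin two commuting generators $y$ and $z$, each of which satisfies the braid relation with two elements of $X$ and commutes with the other three. No relations are imposed between $\{y,z\}$ and $\{a_2,a_4,b_2\}$. The groups differ only in the placing of the new braid relations:
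\begin{equation}\label{e:example}
\begin{array}{c|cc}
 & y \text{ braids with} & z\text{ braids with}\\ \hline
\text{first group} & a_1,\ b_1 & a_3,\ b_3\\
\text{second group} & a_1,\ a_3 & a_5,\ b_1
\end{array}
\end{equation}

These examples belong to a family indexed by graphs. For us, a \emph{bipartite graph} $\La$ is finite, has no isolated vertices, may have multiple edges, and comes with a division of its vertices into two sides $V_0$ and $V_1$. We call it \emph{admissible} if each side has at least two vertices of valence greater than $1$. We say that $\La$ and $\La'$ have \emph{the same valences} if there are valence-preserving bijections $V_0\to V_0'$ and $V_1\to V_1'$. In Section~\ref{s:construction} we associate to $\La$ an Artin group
\[
A_\La=\Big(\prod_{v\in V_0}B_{2d(v)}\Big)\ast_{\Z^E}\Big(\prod_{v\in V_1}B_{2d(v)}\Big),
\]
where $E$ is the set of edges and $d(v)$ is the valence of $v$. Theorem~\ref{t:main} is a consequence of the following result.

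\begin{thmA}\label{t:graphs}
Let $\La$ and $\La'$ be connected, admissible bipartite graphs.
\begin{enumerate}
\item $A_\La$ is an irreducible, residually finite Artin group of FC type, with all labels in $\{2,3,\infty\}$.
\item If $\La$ and $\La'$ have the same valences, then $\wh{A}_\La\cong\wh{A}_{\La'}$.
\item $A_\La\cong A_{\La'}$ if and only if $\La$ and $\La'$ are isomorphic as graphs.
\end{enumerate}
\end{thmA}

Let us set these theorems beside earlier work. An Artin group need not determine its defining diagram: Brady, McCammond, M\"uhlherr and Neumann \cite{BMMN} found a twisting operation that changes the diagram and preserves the group. The isomorphism problem has been solved among right-angled Artin groups by Droms \cite{Droms}, among those of spherical type by Paris \cite{Paris}, and among those of large type by Vaskou \cite{Vaskou}. In some classes small quotients already suffice. Kropholler and Wilkes \cite{KW} distinguish right-angled Artin groups by their pro-$p$ completions, and Blasco-Garc\'ia and Paris \cite{BP} use the lower central series to treat certain families of even Artin groups. To our knowledge, Theorem~\ref{t:main} gives the first non-isomorphic Artin groups with isomorphic profinite completions.

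In other classes of groups, altering the gluing maps in a graph of groups is a known source of such pairs. Grunewald and Zalesskii \cite{GZ} study this for virtually free groups, and Wilkes \cite{Wilkes} for graph manifolds. Nyberg-Brodda's free-by-cyclic examples \cite{NB} also come from graphs of groups. If the result is to be an Artin group, however, there is little freedom: the obvious regluings merely permute standard generators. Moreover, a permutation induced by conjugation in one of the vertex groups does not change the amalgam at all.

Our approach is to use permutations that are induced by conjugation in the amalgam as a whole. A regluing of this kind can change the group, but under a generation hypothesis it cannot change the number of homomorphisms to any finite group. To state this precisely, let $j_0\colon C\to P_0$ and $j_1\colon C\to P_1$ be monomorphisms of finitely generated groups. Write $\ad_p(g)=pgp^{-1}$, and define
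\begin{equation}\label{e:S}
S_i=\{s\in\Aut(C)\mid j_i\circ s=\ad_p\circ j_i\text{ for some }p\in P_i\}.
\end{equation}
For $c\in\Aut(C)$ let
\begin{equation}\label{e:Gc}
G_c=\langle P_0,P_1\mid j_0(x)=j_1(c(x))\text{ for all }x\in C\rangle .
\end{equation}

\begin{thmA}\label{t:reglue}
Let $\Sigma=\langle S_0,S_1\rangle$. If $c\in\Sigma$ and $\langle S_0,\,c^{-1}S_1c\rangle=\Sigma$, then $\wh{G}_c\cong\wh{G}_{\rm id}$.
\end{thmA}

This is in the spirit of Gasch\"utz's lemma \cite{Gas}, which implies that finite quotients cannot distinguish generating tuples of the same length for a fixed finite group. The proof here is a direct count.

For the group $A_\La$, the subgroup $S_i$ consists of the permutations of $E$ that preserve the set of edges at each vertex of $V_i$. Thus the pair $(S_0,S_1)$ is simply a description of $\La$. On the other hand, $S_0$ and $S_1$ generate the full symmetric group whenever $\La$ is connected, and so Theorem~\ref{t:reglue} allows us to pass between any two connected graphs with the same valences. To distinguish the discrete groups, we show that every isomorphism respects the amalgam decompositions up to conjugation, and hence preserves the pair $\{S_0,S_1\}$.

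Section~\ref{s:prelim} collects background. In Section~\ref{s:construction} we define $A_\La$ and prove that it is residually finite. Section~\ref{s:count} contains the proof of Theorem~\ref{t:reglue}. In Section~\ref{s:recover} we recover $\La$ from $A_\La$ and deduce Theorems~\ref{t:main} and~\ref{t:graphs}. The last section explains why connectedness is needed and shows that our examples embed in one another.

\section{Preliminaries}\label{s:prelim}

\subsection{Profinite completions}

We write $\wh G$ for the profinite completion of $G$. Two finitely generated groups have isomorphic profinite completions if and only if they have the same finite quotients \cite{DFPR}. A subgroup is \emph{separable} if it is closed in the profinite topology. The following criterion is standard.

\begin{lemma}\label{l:hom}
Let $G$ and $G'$ be finitely generated. If $|\Hom(G,K)|=|\Hom(G',K)|$ for every finite group $K$, then $\wh G\cong\wh{G'}$.
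\end{lemma}

\begin{proof}
We have $|\Hom(G,K)|=\sum_{H\le K}|\Epi(G,H)|$, so induction on $|K|$ gives $|\Epi(G,K)|=|\Epi(G',K)|$. Hence $G$ and $G'$ have the same finite quotients.
\end{proof}

\subsection{Amalgams and trees}

Our reference for Bass--Serre theory is \cite{Serre}. All actions on trees are without inversions. We shall use the fact that a finitely generated group fixes a vertex if each of its elements does \cite[I.6.5]{Serre}. We shall also use the fact that an amalgam of two finite groups is virtually free, hence residually finite \cite[II.2.6]{Serre}.

\begin{lemma}\label{l:segment}
Let $G$ act on a tree $T$, and let $u_0\ne u_1$ be vertices. Suppose that all edges of the segment $[u_0,u_1]$ have the same stabiliser $D$, and let $H=\Stab(u_0)\ast_D\Stab(u_1)$. Then the natural map $H\to G$ is injective, and distinct edges of $[u_0,u_1]$ lie in distinct $H$-orbits.
\end{lemma}

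\begin{proof}
Let $T_H$ be the Bass--Serre tree of $H$, with base edge $\varepsilon$. There is an $H$-equivariant map $f\colon T_H\to T$ that sends $\varepsilon$ homeomorphically onto $[u_0,u_1]$. Let $\varepsilon_i$ be the edge of this segment at $u_i$. The edges of $T_H$ at the corresponding endpoint of $\varepsilon$ are the $g\varepsilon$ with $gD\in\Stab(u_i)/D$. Their images begin with the edges $g\varepsilon_i$, which are distinct because $\Stab(\varepsilon_i)=D$. So $f$ is a locally injective map of trees, and is therefore injective.

It follows that the kernel of $H\to G$ acts trivially on $T_H$. It therefore lies in $D$ and is trivial. If $h\in H$ carries an edge of $[u_0,u_1]$ to an edge of $[u_0,u_1]$, then $f(h\varepsilon)$ and $f(\varepsilon)$ share an edge. Hence $h\varepsilon=\varepsilon$, so $h\in D$, and $h$ fixes the whole segment.
\end{proof}

\subsection{Artin groups and braid groups}

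An \emph{Artin group} is given by a finite set of \emph{standard generators} and a label $m_{st}\in\{2,3,\dots,\infty\}$ for each unordered pair of distinct generators. Each finite label imposes the relation $sts\cdots=tst\cdots$, with $m_{st}$ letters on each side. The group is \emph{irreducible} if the pairs with $m_{st}\ne 2$ form a connected graph on the generators. It is of \emph{FC type} if every set of generators that involves no label $\infty$ defines a finite Coxeter group \cite{CD}.

The braid group $B_n$ is the Artin group with generators $\sigma_1,\dots,\sigma_{n-1}$ in which consecutive generators have label $3$ and all other pairs have label $2$. The pure braid group $PB_n$ is the kernel of $B_n\to\Sym(n)$. We need three classical facts, for which see \cite[Chapter~1]{Birman}.
\begin{itemize}
\item Linking numbers identify the abelianisation of $PB_n$ with the free abelian group on the unordered pairs of strands. The element $\sigma_l^2$ maps to the basis element $\{l,l+1\}$, and conjugation by $B_n$ permutes the basis.
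\item If $n\ge3$ then $B_n$ contains a non-abelian free group.
\item $B_n$ embeds in $\Aut(F_n)$, so it is residually finite by \cite{BauAut}.
\end{itemize}

\section{Artin groups from bipartite graphs}\label{s:construction}

\subsection{Commuting generators in braid groups}

Fix $d\ge1$, let $B=B_{2d}$, and let
\[
D=\langle\sigma_1,\sigma_3,\dots,\sigma_{2d-1}\rangle .
\]
For $n\ge 1$, let $B(n)$ be the group of pure braids whose linking numbers are all divisible by $n$. This is a normal subgroup of finite index in $B$. Here and below, the subgroup of $m$-th powers in an abelian group $D$ is denoted by $D^m$.

\begin{lemma}\label{l:braid}
With this notation:
\begin{enumerate}
\item $D$ is free abelian on the given generators, and $D\cap B(n)=D^{2n}$;
\item $D$ is separable in $B$;
\item the automorphisms of $D$ induced by its normaliser in $B$ are exactly the permutations of the given generators.
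\end{enumerate}
\end{lemma}

\begin{proof}
The braid $\prod_l\sigma_{2l-1}^{k_l}$ is pure if and only if every $k_l$ is even. In that case strands $2l-1$ and $2l$ have linking number $k_l/2$, and the other linking numbers vanish. This proves (1). It also shows that $D\cap PB_{2d}=D^2$ maps isomorphically onto the summand of the abelianisation of $PB_{2d}$ spanned by the pairs $\{2l-1,2l\}$.

In particular there is a retraction $r\colon PB_{2d}\to D^2$. The profinite topology on $PB_{2d}$ is Hausdorff and $r$ is a continuous endomorphism, so $D^2=\{g\mid r(g)=g\}$ is closed in $PB_{2d}$. As $PB_{2d}$ has finite index, $D^2$ is closed in $B$. So is $D$, which is a finite union of cosets of $D^2$. This proves (2).

For (3), let $1\le l<d$ and put $g_l=\sigma_{2l}\sigma_{2l-1}\sigma_{2l+1}\sigma_{2l}$. The braid relations give $g_l\sigma_{2l-1}=\sigma_{2l+1}g_l$ and $g_l\sigma_{2l+1}=\sigma_{2l-1}g_l$, and $g_l$ commutes with the other generators of $D$. Thus every permutation is induced. Conversely, if $g$ normalises $D$ then it normalises $D^2$. Since $g$ permutes the basis of the abelianisation of $PB_{2d}$, it must permute the elements $\sigma_{2l-1}^2$. Square roots are unique in $D$, so $g$ permutes the $\sigma_{2l-1}$.
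\end{proof}

\subsection{The construction}

Let $\La$ be a bipartite graph with vertex set $V=V_0\sqcup V_1$ and edge set $E$. Write $E(v)$ for the set of edges at $v$, so that $d(v)=|E(v)|$. For each $i$, the sets $E(v)$ with $v\in V_i$ partition $E$.

\begin{definition}\label{d:A}
Let $C$ be the free abelian group with basis $\{x_e\mid e\in E\}$, and let
\[
P_i=\prod_{v\in V_i}B_{2d(v)}\qquad(i=0,1).
\]
Choose an ordering of each set $E(v)$. Define $j_i\colon C\to P_i$ as follows: if $e$ is the $l$-th edge at $v\in V_i$, then $j_i(x_e)$ is the generator $\sigma_{2l-1}$ of the factor indexed by $v$. These maps are injective, and we use them to form
\[
A_\La=P_0\ast_C P_1 .
\]
\end{definition}

We regard $C$, $P_0$ and $P_1$ as subgroups of $A_\La$, and $\Sym(E)$ as a subgroup of $\Aut(C)$.

\begin{lemma}\label{l:artin}
$A_\La$ is an Artin group of FC type with $3|E|-|V|$ standard generators and labels in $\{2,3,\infty\}$. If $\La$ is connected then $A_\La$ is irreducible.
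\end{lemma}

\begin{proof}
The group $P_i$ has an Artin presentation with $2|E|-|V_i|$ generators and labels $2$ and $3$. Its Coxeter group is a product of symmetric groups. The two presentations share the $|E|$ generators $x_e$, which commute in both. Their union is an Artin presentation of $A_\La$, in which a pair has label $\infty$ exactly when it consists of an unshared generator from each side. A set of generators with no label $\infty$ therefore lies in one of the $P_i$, so $A_\La$ is of FC type. If $\La$ is connected, then the pairs with label $3$ already connect all of the generators.
\end{proof}

\begin{lemma}\label{l:S}
For the amalgam $A_\La$, the groups defined in \eqref{e:S} are
\[
S_i=\prod_{v\in V_i}\Sym(E(v)).
\]
If $\La$ is connected, then $\langle S_0,S_1\rangle=\Sym(E)$.
\end{lemma}

\begin{proof}
The first assertion follows by applying Lemma~\ref{l:braid}(3) to each factor of $P_i$. Hence $\langle S_0,S_1\rangle$ contains the transposition of any two edges that share a vertex. If $\La$ is connected, these transpositions generate $\Sym(E)$.
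\end{proof}

\begin{remark}\label{r:order}
Changing the orderings in Definition~\ref{d:A} replaces each $j_i$ by $j_i\circ s_i$ for some $s_i\in S_i$, that is, by its composition with an inner automorphism of $P_i$. This does not affect the isomorphism type of $A_\La$. Nor does interchanging the two sides of $\La$.
\end{remark}

\subsection{Residual finiteness}

We use Baumslag's method of compatible filtrations \cite{BauRF}.

\begin{proposition}\label{p:rf}
The group $A_\La$ is residually finite. Moreover, for each $n\ge1$ there is a homomorphism $q_n$ from $A_\La$ to a finite group such that $C\cap\ker q_n=C^{2n}$.
\end{proposition}

\begin{proof}
Let $P_i(n)$ be the product of the subgroups $B(n)$ in the factors of $P_i$. By Lemma~\ref{l:braid}, $C$ is separable in $P_i$ and $C\cap P_i(n)=C^{2n}$.

Suppose that $K_i\le P_i$ are normal subgroups of finite index, both containing $C^{2n}$. Put $L_i=K_i\cap P_i(n)$. Then $C\cap L_0=C\cap L_1=C^{2n}$, so there is a homomorphism
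\begin{equation}\label{e:quotient}
A_\La\longrightarrow (P_0/L_0)\ast_{C/C^{2n}}(P_1/L_1).
\end{equation}
The target is residually finite, so it has a finite quotient into which $C/C^{2n}$ injects. Taking $K_i=P_i$, we obtain $q_n$. In particular, every non-trivial element of $C$ survives in a finite quotient of $A_\La$.

An element $g\notin C$ can be written as $g_1\cdots g_m$, where $m\ge 1$ and the $g_l$ lie alternately in $P_0\smallsetminus C$ and $P_1\smallsetminus C$. By separability, we can choose normal subgroups $K_i\le P_i$ of finite index so that $g_l\notin CK_i$ whenever $g_l\in P_i$. Now choose $n$ with $C^{2n}\le K_0\cap K_1$. The image of $g_1\cdots g_m$ under \eqref{e:quotient} is a reduced word, and so is non-trivial. Hence $g$ survives in a finite quotient.
\end{proof}

\begin{corollary}\label{c:nested}
If $g\in A_\La$ and $C\le gCg^{-1}$, then $C=gCg^{-1}$.
\end{corollary}

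\begin{proof}
Let $D=gCg^{-1}$. Then $D\cap\ker q_n=D^{2n}$. The finite groups $q_n(C)\le q_n(D)$ are conjugate, hence equal, and so $D=CD^{2n}$ for every $n$. Thus the finitely generated abelian group $D/C$ is divisible, which forces it to be trivial.
\end{proof}

\section{Counting homomorphisms to finite groups}\label{s:count}

\begin{proof}[Proof of Theorem~\ref{t:reglue}]
Fix a finite group $K$. For $\rho,\rho'\in\Hom(C,K)$, write $\rho\sim\rho'$ if they differ by an inner automorphism of $K$. The group $\Aut(C)$ acts on the equivalence classes by precomposition. Let
\[
R=\{\rho\in\Hom(C,K)\mid \rho s\sim\rho\text{ for all }s\in\Sigma\}.
\]
Let $n_i(\rho)$ be the number of homomorphisms $\alpha\colon P_i\to K$ with $\alpha j_i=\rho$. This depends only on the class of $\rho$. If such an $\alpha$ exists and $j_is=\ad_p\circ j_i$, then $\rho s=\ad_{\alpha(p)}\circ\rho$. Therefore
\begin{equation}\label{e:invariant}
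n_i(\rho)\neq0\quad\Longrightarrow\quad \rho s\sim\rho\ \text{ for all }s\in S_i .
\end{equation}

A homomorphism $G_c\to K$ is a pair of homomorphisms $\alpha_i\colon P_i\to K$ with $\alpha_0j_0=\alpha_1j_1c$. Hence
\[
|\Hom(G_c,K)|=\sum_{\rho\in\Hom(C,K)}n_0(\rho)\,n_1(\rho c^{-1}).
\]
Suppose that the term indexed by $\rho$ is non-zero. By \eqref{e:invariant}, the class of $\rho$ is fixed by $S_0$ and the class of $\rho c^{-1}$ is fixed by $S_1$. The latter means that the class of $\rho$ is fixed by $c^{-1}S_1c$. Since $S_0$ and $c^{-1}S_1c$ generate $\Sigma$, we have $\rho\in R$. We may therefore restrict the sum to $R$.

For $\rho\in R$ we have $\rho c^{-1}\sim\rho$, because $c\in\Sigma$. Thus
\[
|\Hom(G_c,K)|=\sum_{\rho\in R}n_0(\rho)\,n_1(\rho).
\]
The identity automorphism also satisfies the hypotheses imposed on $c$, so the same sum computes $|\Hom(G_{\rm id},K)|$. Lemma~\ref{l:hom} completes the proof.
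\end{proof}

\begin{corollary}\label{c:same}
If $\La$ and $\La'$ are connected bipartite graphs with the same valences, then $\wh A_\La\cong\wh A_{\La'}$.
\end{corollary}

\begin{proof}
We use primes for the objects associated to $\La'$. Choose valence-preserving bijections $V_i\to V_i'$. Together with the orderings of the edges at each vertex, these determine bijections $\beta_i\colon E\to E'$ and isomorphisms $P_i\to P_i'$ that send $j_i(x_e)$ to $j_i'(x_{\beta_i(e)})$. In the notation of \eqref{e:Gc}, we then have
\[
A_\La=G_{\rm id}\qquad\text{and}\qquad A_{\La'}\cong G_c,\quad\text{where } c=\beta_1^{-1}\beta_0\in\Sym(E).
\]
Since $\La$ is connected, Lemma~\ref{l:S} gives $\Sigma=\Sym(E)$. We have $S_i'=\beta_iS_i\beta_i^{-1}$, and $\La'$ is connected, so
\[
\langle S_0,\,c^{-1}S_1c\rangle=\beta_0^{-1}\langle S_0',S_1'\rangle\beta_0=\Sym(E).
\]
Hence Theorem~\ref{t:reglue} applies.
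\end{proof}

\section{Recovering the graph from the group}\label{s:recover}

\subsection{Isomorphisms respect the splitting}

The arguments in this subsection are of a kind familiar from the rigidity theory of tree actions; compare \cite{Forester}.

\begin{lemma}\label{l:fix}
Let $\La$ be admissible. Whenever $P_i$ acts on a tree with abelian edge stabilisers, it fixes exactly one vertex.
\end{lemma}

\begin{proof}
By admissibility, $P_i=H\times H'$, where $H$ and $H'$ are finitely generated and contain non-abelian free groups. If some $h\in H$ were hyperbolic, then $H'$ would act by translations on the axis of $h$. The non-abelian group $[H',H']$ would then fix an edge, which is impossible. So every element of $H$ is elliptic, and $H$ fixes a vertex. This vertex is unique because $H$ is not abelian, and hence it is also fixed by $H'$.
\end{proof}

\begin{proposition}\label{p:splitting}
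Let $\La$ and $\La'$ be admissible, and let $\theta\colon A_\La\to A_{\La'}$ be an isomorphism. After composing $\theta$ with an inner automorphism, we have $\theta(C)=C'$ and $\{\theta(P_0),\theta(P_1)\}=\{P_0',P_1'\}$.
\end{proposition}

\begin{proof}
Let $T$ and $T'$ be the Bass--Serre trees of the two amalgams. By Lemma~\ref{l:fix}, each vertex stabiliser in either tree fixes only one vertex of that tree.

\smallskip
\textbf{Step 1.} \emph{Both $\theta$ and $\theta^{-1}$ carry vertex stabilisers onto vertex stabilisers.}
Let $w$ be a vertex of $T$. By Lemma~\ref{l:fix}, $\theta(\Stab(w))$ fixes a vertex $u$ of $T'$, and $\theta^{-1}(\Stab(u))$ fixes a vertex of $T$. The latter group contains $\Stab(w)$, so the vertex it fixes is $w$. Hence $\theta(\Stab(w))=\Stab(u)$. The argument for $\theta^{-1}$ is the same.

In particular, $\theta(P_i)=\Stab(u_i)$ for distinct vertices $u_0,u_1$ of $T'$.

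\smallskip
\textbf{Step 2.} \emph{Every edge $\varepsilon$ of $[u_0,u_1]$ has stabiliser $\theta(C)$.}
The group $\theta(C)$ fixes $u_0$ and $u_1$, so it fixes $\varepsilon$. The endpoints of $\varepsilon$ have distinct stabilisers, and by Step~1 the preimages of these are the stabilisers of two distinct vertices of $T$. Therefore $\theta^{-1}(\Stab(\varepsilon))$ fixes an edge of $T$. So for some $g\in A_\La$,
\[
C\le\theta^{-1}(\Stab(\varepsilon))\le gCg^{-1}.
\]
By Corollary~\ref{c:nested}, both inclusions are equalities.

\smallskip
\textbf{Step 3.} \emph{The vertices $u_0$ and $u_1$ are adjacent.}
Their stabilisers generate $A_{\La'}$. By Step~2 and Lemma~\ref{l:segment}, distinct edges of $[u_0,u_1]$ lie in distinct $A_{\La'}$-orbits. But $T'$ has only one orbit of edges, so the segment is a single edge.

\smallskip
An inner automorphism now moves this edge to the base edge of $T'$.
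\end{proof}

\subsection{The action on the edge group}

\begin{proposition}\label{p:graph}
Let $\La$ and $\La'$ be connected and admissible. If $A_\La\cong A_{\La'}$, then $\La$ and $\La'$ are isomorphic graphs.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:splitting}, after interchanging the sides of $\La'$ if necessary, there is an isomorphism $\theta$ with $\theta(C)=C'$ and $\theta(P_i)=P_i'$ for $i=0,1$. In particular $|E|=|E'|$. As $\theta$ maps the normaliser of $C$ in $P_i$ onto that of $C'$ in $P_i'$, the induced isomorphism $\theta_*\colon\Aut(C)\to\Aut(C')$ sends $S_i$ to $S_i'$. By Lemma~\ref{l:S}, it sends $\Sym(E)$ to $\Sym(E')$.

The subgroup of $C$ fixed by a permutation of $E$ has rank equal to the number of cycles of that permutation. So the transpositions are exactly the permutations whose fixed subgroup has rank $|E|-1$, and $\theta_*$ sends transpositions to transpositions. An isomorphism of finite symmetric groups with this property is induced by a bijection of the underlying sets. Thus there is a bijection $\beta\colon E\to E'$ with $\beta S_i\beta^{-1}=S_i'$ for $i=0,1$.

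The orbits of $S_i$ on $E$ are the sets $E(v)$ with $v\in V_i$, and similarly for $S_i'$. Hence $\beta$ induces bijections $V_i\to V_i'$ that respect incidence with the edges.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem~\ref{t:graphs}]
Part (1) follows from Lemma~\ref{l:artin} and Proposition~\ref{p:rf}, and part (2) is Corollary~\ref{c:same}. One implication in (3) is Proposition~\ref{p:graph}. For the other, an isomorphism of connected bipartite graphs either preserves or interchanges the sides, so Remark~\ref{r:order} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
A bipartite graph can be specified by a matrix, with rows indexed by $V_0$ and columns by $V_1$, that records the number of edges between each pair of vertices. Let $\La$ and $\La'$ be given by
\[
\begin{pmatrix}1&1&1\\1&1&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}2&1&0\\0&1&1\end{pmatrix}.
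\]
Both graphs are connected and admissible, with valences $(3,2)$ on one side and $(2,2,1)$ on the other. They are not isomorphic, since only $\La'$ has a double edge. By Theorem~\ref{t:graphs}, the groups $A_\La$ and $A_{\La'}$ are residually finite, non-isomorphic, and have the same profinite completion. Each has $3\cdot5-5=10$ standard generators. They are the groups in \eqref{e:example}: here $P_0=B_6\times B_4$, and $y$ and $z$ are the middle generators of the two copies of $B_4$ in $P_1=B_4\times B_4\times B_2$.

Now let $k\ge2$. For $\pi\in\Sym(k)$, form $\La_\pi$ from a cycle with consecutive vertices $v_1,w_1,\dots,v_k,w_k$ by adding an edge from $v_l$ to $w_{\pi(l)}$ for each $l$. This graph is connected and bipartite, with $k$ vertices of valence $3$ on each side. So the groups $A_{\La_\pi}$ are residually finite, have $3\cdot 3k-2k=7k$ standard generators, and share one profinite completion.

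It remains to count isomorphism classes. Fix $\pi$, and suppose that $\La_\tau\cong\La_\pi$. An isomorphism carries the defining cycle of $\La_\tau$, based at $v_1$, to a non-backtracking edge path of length $2k$ in $\La_\pi$. This path determines $\tau$: it labels the vertices, and the edges it misses form the added matching. There are at most $2k\cdot3\cdot2^{2k-1}=3k\cdot4^k$ such paths. The graphs $\La_\pi$ therefore fall into at least $k!/(3k\cdot 4^k)$ isomorphism classes, and by Theorem~\ref{t:graphs}(3) so do the groups.
\end{proof}

\section{Further features of the examples}

\subsection{Connectedness is detected}

Standard generators with label $3$ are conjugate, so the abelianisation of $A_\La$ is free abelian of rank equal to the number of components of $\La$. This rank is determined by the finite quotients. Thus connectedness cannot be dropped from Theorem~\ref{t:graphs}(2). For example, a $4$-cycle and a disjoint union of two double edges have the same valences, but the corresponding groups have different profinite completions.

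\subsection{Mutual embeddings}

Our examples cannot be distinguished by the isomorphism types of their subgroups either.

\begin{proposition}
If $\La$ and $\La'$ are connected bipartite graphs with the same valences, then each of $A_\La$ and $A_{\La'}$ embeds in the other.
\end{proposition}

\begin{proof}
As in Corollary~\ref{c:same}, write $A_{\La'}\cong G_c$ with $c\in\Sym(E)=\langle S_0,S_1\rangle$. There is an element $g\in A_\La$ with $g^{-1}xg=c(x)$ for all $x\in C$. The identity on $P_0$ and $\ad_g$ on $P_1$ identify $G_c$ with $P_0\ast_C gP_1g^{-1}$.

The groups $P_0$ and $gP_1g^{-1}$ are the stabilisers of two distinct vertices in the Bass--Serre tree of $A_\La$. The stabiliser of each edge between these vertices is a conjugate of $C$ that contains $C$, so it equals $C$ by Corollary~\ref{c:nested}. By Lemma~\ref{l:segment}, $P_0\ast_C gP_1g^{-1}$ embeds in $A_\La$. The other embedding follows by symmetry.
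\end{proof}

Our construction relies on the label $\infty$ and on large sets of commuting generators. It does not address profinite rigidity among two-dimensional Artin groups, or among Artin groups whose labels are all finite.

\end{document}
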